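# On the Computation of the Zariski Closure of Orbits of Groups of Hénon Automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Zariski closure of a finitely generated matrix group is computable, but the known methods need the group to have bounded degree. We treat groups of exponential degree growth, generated by Hénon automorphisms of affine space of any even dimension and of any degree at least two. For every tuple of generators in an explicit dense Zariski-open set, we prove that the closure of each orbit is a finite union of affine subspaces, and we compute it. Using the recently announced effective form of Vojta's inequality, we also prove that the reduced words sending a given point into a given variety form a computable regular language. This is an effective Skolem–Mahler–Lech theorem for nonlinear actions of free groups. It makes reachability decidable, and strongest polynomial invariants computable, for programs with these updates and polynomial equality guards.

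## 1. Introduction

Derksen, Jeandel and Koiran [DJK05] showed how to compute the Zariski closure of a finitely generated group of matrices. Nosan, Pouly, Schmitz, Shirmohammadi and Worrell [NPSSW22] bounded the degree of its equations and deduced an elementary running time. The extension to matrix semigroups gives all polynomial invariants of an affine program [HOPW23].

Two limitations remain. The first is linearity. For programs with polynomial updates the strongest invariant is uncomputable [HOPW23], and for a single polynomial loop computing it is at least as hard as the Skolem problem [MMK24]. For groups of polynomial automorphisms one can decide whether an orbit is finite [Wha23], but no general method finds the closure of an infinite orbit. Such a group usually lies in no algebraic group, so the structure theory behind [DJK05, NPSSW22] is unavailable.

The second limitation is that a closure only approximates an orbit. Whether the orbit itself meets a given variety is undecidable for matrix groups [BJKP05]. For a single matrix this question is the Skolem problem, whose decidability has just been announced [Bac26, JH26, Kra26]. For a single polynomial automorphism, Bell [Bel06] proved that the hitting times are eventually periodic. His $p$-adic argument does not compute them, and it does not extend to several generators.

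We overcome both limitations for the standard class of automorphisms with exponential degree growth.

### 1.1. Contributions

Fix a number field $K$ and integers $m\ge1$, $q\ge2$. A polynomial map $P\colon\mathbb A^m\to\mathbb A^m$ of degree $q$ is *regular* if its homogeneous part $P^+$ of degree $q$ vanishes only at the origin. A *Hénon automorphism* of $\mathbb A^{2m}$ is a map
$$g=\alpha\circ e_P\circ\beta,\qquad e_P(x,y)=(x,\,y+P(x)),$$
with $P$ regular of degree $q$ and $\alpha,\beta$ invertible affine maps. The basic example is $(x,y)\mapsto(P(x)+Ay,\,x)$ with $A\in\mathrm{GL}_m$.

Let $g_1,\dots,g_r$ be Hénon automorphisms over $K$, and let $F$ be the free group of rank $r$. Its *letters* are the generators and their inverses, and $\bar s$ is the inverse of the letter $s$. For a word $w=s_0\cdots s_\ell$ put $g_w=g_{s_0}\circ\dots\circ g_{s_\ell}$.

Throughout, the tuple $(g_1,\dots,g_r)$ is *admissible* in the sense of Section 1.2.2. For all $m$, $q$ and $r$, the admissible tuples form a dense Zariski-open set (Proposition 6).

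**Degree bound.** Invariant varieties have degree one, whatever the dimension and the height of the data.

**Theorem 1 (Degree bound).** *Let $\gamma$ be a nonempty cyclically reduced word. Over any algebraically closed field containing $K$, every irreducible variety $W\subseteq\mathbb A^{2m}$ with $g_\gamma(W)=W$ is an affine subspace of even dimension.*

**Theorem 2 (Computing the closure).** *For $z\in K^{2m}$, the Zariski closure of the orbit $Fz$ is a finite union of affine subspaces, and it is computable. More generally, given a regular language $\mathcal R$, one can compute the closure of $\{g_w(z):w\in\mathcal R\}$.*

These two theorems are unconditional.

**Intersections with varieties.** The next theorem uses one recent external result, the effective Vojta inequality of [OAI26]. We state it as Theorem 11. It comes from a preprint with a Lean formalisation, and we use it as a black box.

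**Theorem 3 (Main result).** *Given $z\in K^{2m}$ and a Zariski-closed set $Y\subseteq\mathbb A^{2m}$ over $K$, the set of reduced words $w$ with $g_w(z)\in Y$ is a regular language, and an automaton for it is computable.*

For $r=1$ this computes $\{n\in\mathbb Z:g^n(z)\in Y\}$, and so solves a nonlinear Skolem problem in every even dimension. For $r\ge2$ and $m\geq 2$, we are not aware of an earlier proof even of regularity.

**Programs.** A *Hénon program* has finitely many locations and an initial valuation $z\in K^{2m}$. Each transition carries a guard, which is a Boolean combination of polynomial equations, and applies some $g_s$ or the identity.

**Corollary 4.** *For Hénon programs, reachability of a constructible set at a given location is decidable, and the strongest polynomial invariant is computable.*

For affine programs, equality guards already make these questions undecidable [MOS04].

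### 1.2. Overview

#### 1.2.1. Words as recurrences

For every letter write $g_s=\alpha_s e_{P_s}\beta_s$, where $\beta_{\bar s}=\alpha_s^{-1}$ and $P_{\bar s}=-P_s$. Write $\beta_s=(\xi_s,\zeta_s)$, with both components valued in $\mathbb A^m$. Then
$$\xi_{\bar s}\circ g_s=\xi_s,\qquad \zeta_{\bar s}\circ g_s=\zeta_s+P_s\circ\xi_s .$$
Our first condition is:

**(A1)** For distinct letters $s,t$, the affine map $(\xi_s,\xi_t)$ is invertible.

Given a reduced word $s_0s_1\cdots$ and a point $y_0$, define
$$y_{j+1}=g_{s_j}^{-1}(y_j),\qquad x_j=\xi_{\bar s_j}(y_j)=\xi_{s_j}(y_{j+1}).$$
By (A1), the pair $(x_j,x_{j+1})$ is a system of affine coordinates for $y_{j+1}$. Up to affine functions of $x_j$, the vectors $x_{j-1}$ and $x_{j+1}$ are invertible linear functions of $\zeta_{\bar s_j}(y_j)$ and $\zeta_{s_j}(y_{j+1})$ respectively. Hence
$$x_{j-1}=P_j(x_j)+A_jx_{j+1},\tag{1}$$
where $P_j$ is regular of degree $q$ and $A_j\in\mathrm{GL}_m(K)$. These coefficients depend only on $s_{j-1}s_js_{j+1}$.

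#### 1.2.2. Admissible tuples

The form $P_j^+$ induces a finite endomorphism $\varphi_j$ of $\mathbb P^{m-1}$. The *multiplicity* of a finite map at a point is the length of its fibre there. Multiplicities multiply under composition. Put $\eta=1/(150m^2)$. Our second condition is:

**(A2)** For some $N\geq1$ and all reduced words, every composition $\varphi_j\circ\dots\circ\varphi_{j+N-1}$ has multiplicity at most $2^{\eta N}$ at every point.

The tuple is *admissible* if (A1) and (A2) hold. Condition (A2) says that orbits at infinity seldom meet the critical locus. It is vacuous for $m=1$.

#### 1.2.3. Linearity Lemma (Sections 3 and 4)

Let $k\supseteq K$ be a field and $W\subseteq\mathbb A^{2m}$ a geometrically irreducible $k$-variety of dimension $d\ge1$. Let $L=k(W)$, let $y_0$ be the generic point of $W$, and fix an infinite reduced word. Then $x_j\in L^m$ for all $j\geq0$. Let $V_j\subseteq\mathbb A^m$ be the closure of $x_j(W)$. Vectors always carry the maximum norm.

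A finite family of non-archimedean absolute values $|\cdot|_v$ on $L$, trivial on $k$, is *balanced* if the following hold.

**(B1)** The numbers $\sigma_{j,v}=\log^+|x_j|_v$ satisfy $\sigma_{j-1,v}=q\sigma_{j,v}$, and they are not all zero.

**(B2)** Let $\omega$ be a polynomial $d$-form that is nonzero on $W$. If for each $v$ we write
$$\omega=c_v\,\frac{df_{v,1}}{f_{v,1}}\wedge\dots\wedge\frac{df_{v,d}}{f_{v,d}}\qquad(c_v,f_{v,i}\in L^\times),$$
then $\sum_v\log|c_v|_v\ge0$.

**Lemma 5 (Linearity Lemma).** *Suppose that $L$ carries a balanced family. Then $d$ is even, and:*

1. *for all large $j$, the variety $V_j$ is an affine subspace of dimension $d/2$, and $(x_j,x_{j+1})$ identifies $W$ with $V_j\times V_{j+1}$;*
2. *writing $U_j$ for the direction of $V_j$, there are infinitely many $j$ such that $\mathbb P(U_i)$ is not contained in the critical locus of $\varphi_i$ for either $i=j$ or $i=j+1$.*

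The proof compares the directions of $W$ that (1) expands with those that it contracts. Bézout's theorem shows that at most half of them expand. If $\dim V_j>d/2$, some polynomial form is then too small for (B2). So $W$ is a product, and the addition in (1) forces the factors to be linear.

#### 1.2.4. Main argument (Sections 5 and 6)

We construct balanced families in two ways. On an invariant variety they come from the divisors at infinity, and (B2) holds because the canonical class has finite degree. On a variety that contains an orbit point of infinite height, in a nonstandard model, they come from the places of $K$, and (B2) is Vojta's inequality.

## 2. Admissible Tuples

**Proposition 6.** *The admissible tuples form a nonempty Zariski-open subset of the irreducible variety of all tuples $(\alpha_i,P_i,\beta_i)_{i\le r}$.*

*Proof.* Condition (A1) is open. For fixed $N$, condition (A2) is open because multiplicity is upper semicontinuous and $\mathbb P^{m-1}$ is proper. It remains to give one example over $\mathbb C$.

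Let $\psi_0$ be a rational function of degree $q$ with simple critical points. Choose a noncritical point $a$, and a point $b$ different from $\psi_0(a)$ and from the critical values. Let $\mu$ be a Möbius map sending the complement of a small disc about $b$ into a small disc $\Delta$ about $a$. Then $\psi=\mu\circ\psi_0$ maps $\Delta$ and all critical points into $\Delta$, which contains no critical point. So every iterate of $\psi$ has multiplicity at most 2 everywhere.

The map induced by $\psi$ on $\mathrm{Sym}^{m-1}\mathbb P^1=\mathbb P^{m-1}$ has degree $q$, and all its iterates have multiplicity at most $2^{m-1}(m-1)!$. Let every $P_i$ be a homogeneous lift of this map. Take the $\alpha_i,\beta_i$ general in $\mathrm{GL}_2\otimes I_m$. Then (A1) holds, and each $P_j^+$ in (1) is a scalar multiple of that lift. Hence (A2) holds for large $N$. ∎

**Lemma 7.** *Fix an absolute value on a field containing $K$, and a bound $B$. For every solution $x_0,\dots,x_\ell$ of (1) with $|x_\ell|,|x_{\ell-1}|\le B$, we have*
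$$\log^+|x_{j-1}|=q\log^+|x_j|+O(1)\qquad(1\le j<\ell),$$
*uniformly in $j$, $\ell$ and the word.*

*Proof.* By regularity, $|P_j(x)|\asymp|x|^q$ for large $|x|$. So there is $B'>B$ such that $|x_j|\ge\max(B',|x_{j+1}|)$ implies both $|x_{j-1}|\ge|x_j|$ and $|x_{j-1}|\asymp|x_j|^q$. Let $j$ decrease from $\ell-1$. While $|x_j|<B'$, both sides of the claimed equation are bounded. From the first index with $|x_j|\ge B'$ onwards, the implication applies at every step. ∎

## 3. Expanding Directions

In Sections 3 and 4 we work in the setting of Lemma 5. Fix $v$ with $\sigma_{0,v}>0$, and omit it from the notation.

Let $u_j$ be the reduction of the point $[x_j]\in\mathbb P^{m-1}(L)$, and let $Z_j$ be the closure of $u_j$ over $k$. By (1) and (B1) we have $\varphi_j(u_j)=u_{j-1}$. So the number
$$\rho_v=1+\dim Z_j$$
does not depend on $j$.

**Lemma 8.** $2\rho_v\le d$.

*Proof.* We may compute over $\bar k$. Fix $N\geq1$. As a polynomial in $(x_N,x_{N+1})$, the vector $x_0$ has degree $q^N$ and leading form $\Psi(x_N)$, where $\Psi=P_1^+\circ\dots\circ P_N^+$. Conversely, $(x_N,x_{N+1})$ has degree at most $q^N$ in $(x_0,x_1)$.

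Let $W_\infty$ be the asymptotic cone of $W$ in the coordinates $(x_N,x_{N+1})$, that is, the zero set of the leading forms of its ideal. It has pure dimension $d$. Since $|x_{N+1}|<|x_N|$, it contains $(\text{cone over }Z_N)\times\{0\}$. So some component $B$ of $W_\infty$ projects densely to a cone $C\subseteq\mathbb A^m$ of dimension $\rho'\ge\rho_v$.

Choose general linear forms $\lambda_i,\mu_l$ and general constants $c_i,c'_l$, for $i\le\rho'$ and $l\le d-\rho'$. Consider the following system on $B$:
$$\lambda_i(\Psi(x_N))=c_i,\qquad \mu_l(x_N,x_{N+1})=c_l'.$$
The map $\Psi$ is finite and homogeneous of degree $q^N$, so the first equations have at least $q^{N\rho'}$ solutions in $C$. The fibre of $B$ over each has dimension $d-\rho'$, and so contains a solution of the remaining equations. These solutions are general points of $B$, and they are isolated solutions on $W_\infty$.

The cone $W_\infty$ is the limit of $t^{-1}W$ as $t\to\infty$, in a family with irreducible total space of dimension $d+1$. Isolated solutions of $d$ equations persist in such a family. Hence, for general $t$, the system
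$$\lambda_i(x_0)=t^{q^N}c_i,\qquad \mu_l(x_N,x_{N+1})=t\,c_l'$$
has at least $q^{N\rho'}$ isolated solutions on $W$.

In the coordinates $(x_0,x_1)$, Bézout's theorem bounds this number by $\delta q^{N(d-\rho')}$, where $\delta$ is the degree of $W$ in those coordinates. Thus $q^{N(2\rho_v-d)}\le\delta$ for every $N$, and the lemma follows. ∎

Next we measure how closely $[x_j]$ approaches $Z_j$. Let $\mathfrak m_j$ be the maximal ideal of the local ring of $\mathbb P^{m-1}$ at the generic point of $Z_j$. Put
$$\theta_j=-\log\max_{f\in\mathfrak m_j}|f([x_j])|\in(0,\infty],\qquad a_j=\min(\theta_j/\sigma_j,\,1).$$
Let $M_j$ be the multiplicity of $\varphi_j$ at $u_j$, and put $R=m+2$. Call an index $j>R$ *regular at $v$* if $a_{j-R}>1/2$ and $M_i=1$ for all $j-R<i\le j+R$.

**Lemma 9.** *The indices that are not regular at $v$ have upper density at most $(2m+5)\eta$.*

*Proof.* By (A2), $\sum_{i\le n}\log_2M_i\le\eta n+O(1)$. In particular, the indices with $M_i>1$ have upper density at most $\eta$.

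The local algebra of the fibre of $\varphi_j$ has length $M_j$. So $\mathfrak m_j^{M_j}$ lies in the ideal generated by $\varphi_j^*\mathfrak m_{j-1}$. By (1), the points $[x_{j-1}]$ and $\varphi_j([x_j])$ are at distance at most $e^{-\sigma_j}$. Therefore $M_j\theta_j\ge\min(\theta_{j-1},\sigma_j)$, which gives
$$a_j\ge\min(2a_{j-1},1)/M_j .$$
The nonnegative numbers $b_j=-\log_2a_j$ thus satisfy $b_j\le\max(b_{j-1}-1,0)+\log_2M_j$. Summing, the number of $j<n$ with $b_j\ge1$ is at most $b_0+\eta n+O(1)$.

The total upper density is at most $\eta+2R\eta=(2m+5)\eta$. ∎

## 4. Linearity Lemma

Let $\rho$ be the largest of the $\rho_v$, so that $2\rho\le d$. Give each $v$ the weight $\sigma_{0,v}/\sum_{v'}\sigma_{0,v'}$. Call $j$ *good* if the $v$ of positive weight at which $j$ is not regular have total weight less than $1/(4m+1)$.

By Lemma 9 and Markov's inequality, the indices that are not good have upper density at most
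$$(4m+1)(2m+5)\eta\le35m^2\eta<1/4 .$$
So there are infinitely many runs of four consecutive good indices.

**Claim 5.1.** *If $j$ is good, then $\dim V_j\le\rho$.*

*Proof.* Suppose not. The differentials of $x_j$ and $x_{j+1}$ span $\Omega_{L/k}$. So there is a nonzero $d$-form
$$\omega=\bigwedge_{a\in I}dx_{j,a}\wedge\bigwedge_{b\in I'}dx_{j+1,b}\qquad\text{with }|I|>\rho .$$
We show that it violates (B2).

Fix $v$. Let $\mathcal F\subset L^\times$ consist of the nonzero coordinates of $x_{j-R},\dots,x_{j+R+1}$. If $\sigma_{0,v}>0$, choose a regular system of parameters of $\mathfrak m_{j-R}$, and add to $\mathcal F$ its nonzero values at $[x_{j-R}]$. The set
$$\mathcal D=\{D\in\mathrm{Der}_k(L):|Df|\le|f|\text{ for all }f\in\mathcal F\}$$
is a free module of rank $d$ over the valuation ring.

Choose $f_1,\dots,f_d\in\mathcal F$ that maximise the absolute value of $\bigwedge_i df_i/f_i$ in the line $\Omega^d_{L/k}$. By Cramer's rule, the derivations dual to the $df_i/f_i$ form a basis of $\mathcal D$. With this choice in (B2),
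$$|c_v|=|\omega(D_1,\dots,D_d)|$$
for every basis $D_1,\dots,D_d$ of $\mathcal D$. Since $|Dx_i|\le|x_i|$ for the indices $i$ in our window, we always have
$$\log|c_v|\le2m\,\sigma_j.\tag{2}$$

Now suppose that $\sigma_{0,v}>0$ and that $j$ is regular at $v$. Consider the following $\rho_v$ functions: a largest coordinate of $x_{j-R}$, and $\rho_v-1$ affine coordinates of $[x_{j-R}]$ whose residues form a transcendence basis of $k(Z_{j-R})$. Call $D\in\mathcal D$ *thin* if it kills these functions. The thin derivations form a direct summand of rank at least $d-\rho_v$. So we may choose a basis of $\mathcal D$ in which $d-\rho_v$ members are thin.

Let $D$ be thin and put $w_i=Dx_i$. The differentials of the chosen affine coordinates and of the regular parameters form a basis of $\Omega_{\mathbb P^{m-1}}$ at the generic point of $Z_{j-R}$. Hence $D$ sends every affine coordinate of $[x_{j-R}]$ to an element of absolute value at most $e^{-\theta_{j-R}}$. Therefore
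$$\log|w_{j-R}|\le\tfrac12\sigma_{j-R},\qquad\log|w_{j+R+1}|\le\sigma_{j+R+1}.$$

Differentiating (1) gives $dP_i(x_i)\,w_i=w_{i-1}-A_iw_{i+1}$. For $j-R<i\le j+R$ we have $M_i=1$, so the Jacobian matrix of $P_i^+$ is invertible at $u_i$. Thus $dP_i(x_i)$ multiplies all norms by $|x_i|^{q-1}$, and
$$\log|w_i|\le\max(\log|w_{i-1}|,\log|w_{i+1}|)-(\sigma_{i-1}-\sigma_i).$$

Start at an index $i$ with $w_i\ne0$, and move repeatedly to a neighbour of larger norm. The norms increase strictly, so the walk never turns back, and it ends at $j-R$ or at $j+R+1$. Telescoping gives
$$\log|w_i|\le\max\bigl(\sigma_i-\tfrac12\sigma_{j-R},\;\sigma_{j+R}+\sigma_{j+R+1}-\sigma_{i-1}\bigr).$$
We have $\sigma_{j-R}\ge4\sigma_{j-1}$ and $2^{1-R}\le1/(4m)$. It follows that
$$\log|w_j|\le\bigl(-2+\tfrac1{4m}\bigr)\sigma_j,\qquad\log|w_{j+1}|\le\bigl(-1+\tfrac1{4m}\bigr)\sigma_j .$$

Expand the determinant $\omega(D_1,\dots,D_d)$. Since $|I|>\rho_v$, every term applies at least one of the $d-\rho_v$ thin derivations to a coordinate of $x_j$. By Lemma 8,
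$$\log|c_v|\le\Bigl(\rho_v-(d-\rho_v)-1+\frac d{4m}\Bigr)\sigma_j\le-\tfrac12\sigma_j.\tag{3}$$

Let $p<1/(4m+1)$ be the total weight of the $v$ at which $j$ is not regular. Adding (2) for those $v$ and for the $v$ of weight zero, and (3) for the others, we get
$$\sum_v\log|c_v|_v\le\Bigl(2mp-\frac{1-p}2\Bigr)\sum_v\sigma_{j,v}<0 .$$
This contradicts (B2). ∎

From here on we may extend scalars to $\bar k$.

**Claim 5.2.** *If $j-1,\dots,j+2$ are good, then $d=2\rho$ and $W=V_j\times V_{j+1}$, with both factors affine subspaces of dimension $\rho$.*

*Proof.* For $i=j-1,j,j+1$, the coordinates $(x_i,x_{i+1})$ embed $W$ in $V_i\times V_{i+1}$. This product is irreducible, of dimension at most $2\rho\le d$. So equality holds throughout.

For $i=j,j+1$, equation (1) now gives
$$P_i(x)+A_iV_{i+1}=V_{i-1}\qquad\text{for every }x\in V_i .$$
The translations preserving $V_{i-1}$ form a linear space. It contains all differences of points of $P_i(V_i)$, which has dimension $\rho$. Hence $V_{i-1}$ is an affine subspace, and so is $V_{i+1}$. ∎

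**Claim 5.3.** *Suppose that $W=V_j\times V_{j+1}$ with both factors affine subspaces of dimension $\rho$, and that some $i<j$ is good. Then the same description holds at $j-1$, and $P_j(V_j)$ lies in a translate of $U_{j-1}$.*

*Proof.* Put $U=A_jU_{j+1}$. If $P_j$ is constant modulo $U$ on $V_j$, the conclusion follows from (1), with $U_{j-1}=U$.

Otherwise there is a line $\ell(t)$ in $V_j$ along which $P_j$ modulo $U$ has degree $n\ge1$. Let $b\notin U$ represent its leading coefficient. The coordinate $x_{j+1}$ varies freely in $V_{j+1}$. So for each $u\in U$ there is a polynomial curve in $W$ with
$$x_j=\ell(t),\qquad x_{j-1}=(b+u)t^n+\text{lower terms}.$$
On this curve, $x_i$ has leading coefficient $P_{i+1}^+\circ\dots\circ P_{j-1}^+(b+u)$. The asymptotic cone of $V_i$ therefore contains the image of $\bar kb+U$ under a finite homogeneous map. This image has dimension $\rho+1$, contrary to Claim 5.1. ∎

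*Proof of Lemma 5.* Claim 5.2 gives the description in (1) of the lemma for arbitrarily large $j$. Claim 5.3 carries it down to the first good index.

For (2), take two consecutive large good indices. Each such index $i$ is regular at some $v$ of positive weight. The corresponding point $u_i$ lies in $\mathbb P(U_i)$ and is not critical. ∎

## 5. Degree Bound and Computation of the Closure

*Proof of Theorem 1.* We may assume $d=\dim W\ge1$. Let $n$ be the length of $\gamma$. Use the periodic word $\gamma\gamma\cdots$, and extend the sequence $(x_j)$ to $j\in\mathbb Z$, so that $x_j\circ g_\gamma=x_{j-n}$.

Let $X$ be a resolution of the projective closure of $W$, with a fixed ample class. For each prime divisor $E\subset X$ lying over infinity, put
$$\|f\|_E=\exp(-\deg E\cdot\mathrm{ord}_Ef).$$
For any such $E$ we have $\max(\|x_0\|_E,\|x_1\|_E)>1$. By (1), the norms $\|x_j\|_E$ then tend to infinity in at least one of the two directions. Replacing $\gamma$ by $\gamma^{-1}$ if necessary, we may assume that for some $E$ this happens as $j\to-\infty$.

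Fix a nonprincipal ultrafilter on $\mathbb N$. For $f\in L^\times$ define, along this ultrafilter,
$$\log|f|_E=\lim_l\,q^{-nl}\log\|f\circ g_\gamma^l\|_E .$$
The limit is finite, because $f\circ g_\gamma^l$ is a quotient of polynomials of degree $O(q^{nl})$. The $|\cdot|_E$ are non-archimedean absolute values, trivial on the constants. Lemma 7 gives (B1).

To check (B2), note that $\omega_l=(g_\gamma^l)^*\omega$ is again a polynomial form that is nonzero on $W$. Its divisor on $X$ is canonical, and it is effective away from the $E$. So
$$\sum_E\deg E\cdot\mathrm{ord}_E\,\omega_l\le\deg K_X .$$
A wedge of logarithmic differentials has at most a simple pole along $E$. Hence $\mathrm{ord}_E\,\omega_l\ge\mathrm{ord}_E(c_E\circ g_\gamma^l)-1$. Dividing by $q^{nl}$ and passing to the limit gives (B2).

Now apply Lemma 5 with $j+1$ a large multiple of $n$. Then $y_{j+1}$ is again a generic point of $W$, and $(x_j,x_{j+1})$ are affine coordinates for it. So $W$ is an affine subspace of even dimension. ∎

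*Proof of Theorem 2.* Choose an unramified prime $\mathfrak p$ of $K$, above an odd prime $p$, at which $z$ and all the $g_s$ are integral. Let $F_0\le F$ be the kernel of the action on the finite set of points of $\mathbb A^{2m}$ over $(\mathcal O_K/\mathfrak p^2)[\epsilon]/(\epsilon^2)$.

For $\gamma\in F_0$ and a $\mathfrak p$-integral point $y$, the map $T\mapsto(g_\gamma(y+pT)-y)/p$ is congruent to the identity modulo $p$. By [Poo14], the sequence $n\mapsto g_\gamma^n(y)$ extends to a function given by a convergent power series on $\mathbb Z_p$.

Let $F'\le F$ be a nontrivial finitely generated subgroup. Let $C$ be an irreducible variety in which the $\mathfrak p$-integral $K$-points are dense. We compute the closure of $F'C$.

Schreier's lemma provides generators and coset representatives for $F_0'=F'\cap F_0$. So it suffices to compute the closure $\hat C$ of $F'_0C$.

Each $\gamma\in F_0'$ permutes the components of $\hat C$, so a power $\gamma^e$ fixes them. Let $y$ be an integral point of a component. Any equation of that component vanishes at $g_\gamma^{en}(y)$ for all $n$. By analyticity it vanishes at $g_\gamma(y)$. Integral points are dense in each component, so $\gamma$ fixes every component. Consequently $\hat C$ is irreducible, and it is geometrically irreducible because its $K$-points are dense.

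Write a nontrivial element of $F_0'$ as $u\gamma u^{-1}$, with $\gamma$ cyclically reduced. By Theorem 1, $g_u^{-1}(\hat C)$ is an affine subspace. We find it as in Karr's algorithm [Kar76]. Start from the affine span of $g_u^{-1}(C)$. Repeatedly replace the current space by the span of itself and its images under the generators of $u^{-1}F_0'u$. After at most $2m$ rounds the space is stable, and it then equals $g_u^{-1}(\hat C)$.

For $F'=F$ we may take $u$ empty, because $F_0$ contains a power of a generator. Taking $C=\{g_w(z)\}$, with $w$ running through coset representatives of $F_0$, proves the first assertion.

For the second, split the paths of an automaton for $\mathcal R$ according to the transitions they take between strongly connected components. Within one component, the labels of the paths between two given states form a subset of $F$ lying between $uM$ and $u\langle M\rangle$. Here $u$ labels one such path and $M$ is the monoid of labels of loops at its last or first state, as appropriate. Generators of $\langle M\rangle$ are computable from a spanning tree.

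An automorphism that maps a closed set into itself maps it onto itself. So $MC$ and $\langle M\rangle C$ have the same closure. Finitely many applications of the procedure above therefore compute the required set. ∎

## 6. Intersections with Varieties

Let $h$ be the absolute logarithmic height. Normalise the absolute values of $K$ so that $h(x)=\sum_v\log^+|x|_v$.

### 6.1. Finitely many subspaces

**Lemma 10.** *There is a finite set $\mathcal V_0$ of affine subspaces of $\mathbb A^{2m}$, depending only on $K$ and the tuple, with the following property. In the setting of Lemma 5 with $k=K$, the closure of $y_j$ belongs to $\mathcal V_0$ for infinitely many $j$.*

*Proof.* For all $j>j_0$, Claim 5.3 shows that $P_j(V_j)$ lies in a translate of $U_{j-1}$. Hence $\varphi_j$ maps $\mathbb P(U_j)$ onto $\mathbb P(U_{j-1})$.

There is a constant $C_0$, depending only on the tuple, with $h(\varphi_j(u))\ge2h(u)-C_0$ for all algebraic points $u$. The space $\mathbb P(U_{j_0})$ contains a dense set of algebraic points of bounded height, namely the combinations of a basis whose coefficients are roots of unity. For large $j$, their preimages in $\mathbb P(U_j)$ have height at most $C_0+1$, and they span $U_j$. So $U_j$ has bounded height. It is defined over $K$, so by Northcott's theorem it lies in a fixed finite set.

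Write $V_j=c+U_j$, and let $\pi$ be the quotient map by $U_{j-1}$. The polynomial $u\mapsto\pi P_j(c+u)$ is constant on $U_j$. Its part of degree $q-1\ge1$ gives
$$\pi\bigl(dP_j^+(u)\,c+P_j^{-}(u)\bigr)=0\qquad(u\in U_j),$$
where $P_j^-$ is the homogeneous part of $P_j$ of degree $q-1$.

If $[u]$ is not critical, then $dP_j^+(u)$ is invertible and maps $U_j$ onto $U_{j-1}$. The equation then determines $c$ modulo $U_j$. By Lemma 5(2), for infinitely many $j$ both $V_j$ and $V_{j+1}$ lie in a fixed finite set. ∎

### 6.2. Vojta's inequality

The following is a consequence of the effective truncated inequality of [OAI26, Theorem A], in the form quoted in [Kra26, Proposition 2.4]. We write $\lambda_{D,v}$ for local Weil functions.

**Theorem 11 ([OAI26]).** *Let $X$ be a smooth projective geometrically irreducible variety over $K$, with a normal crossings divisor $D$ and a very ample bundle $A$. Let $S$ be a finite set of places, and let $\varepsilon>0$ be rational. From these data and presentations of the heights, one can compute a proper closed set $Z\supseteq D$ and a constant $C$ such that*
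$$h_{K_X}(y)+\sum_{v\in S}\lambda_{D,v}(y)\le\varepsilon h_A(y)+C\qquad\text{for all }y\in X(K)\setminus Z .$$

**Lemma 12.** *Let $W\subseteq\mathbb A^{2m}$ be geometrically irreducible over $K$, of positive dimension. Let $S$ be a finite set of places containing the archimedean ones. Let $\omega$, $c_v$ and $f_{v,i}$, for $v\in S$, be as in (B2), and let $\varepsilon>0$ be rational. One can compute a proper closed set $Z\subset W$ and a constant $C$ such that every $S$-integral point $y\in W(K)\setminus Z$ satisfies*
$$\sum_{v\in S}\log|c_v(y)|_v\ge-\varepsilon h(y)-C .$$

*Proof.* Compute a resolution $X$ of the projective closure of $W$, with a simple normal crossings divisor $D$ containing all zeros and poles of the $f_{v,i}$. Represent $K_X$ by the divisor of $\omega$. All estimates below hold outside a computable proper closed set, with computable constants [BG06, Chapter 2].

The negative components of $K_X$ lie over infinity, and $y$ is $S$-integral. So
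$$h_{K_X}(y)\ge\sum_{v\in S}\lambda_{K_X,v}(y)-O(1).$$
The form $\bigwedge_i df_{v,i}/f_{v,i}$ is a section of $K_X+D$. Hence $K_X+D-\mathrm{div}(c_v)$ is effective, and
$$\lambda_{K_X,v}(y)+\lambda_{D,v}(y)\ge-\log|c_v(y)|_v-O(1).$$
Finally, the hyperplane class is big on $X$, so $h_A\le O(h)+O(1)$ outside a proper closed set. Theorem 11 now gives the lemma. ∎

### 6.3. Proof of the main result

We obtain effectivity by searching for proofs, as is done for linear recurrences in [JH26, Bac26]. Let $\mathsf T$ be Zermelo set theory with choice, together with all instances of Lemma 12, each written with its computed $Z$ and $C$. This theory is computably enumerable. It holds in $V_{\omega+\omega}$, so every arithmetic statement that it proves is true.

Fix $z$. Let $S$ contain the archimedean places and all places at which $z$, some $g_s$ or some $\xi_s$ is not integral. For a reduced word $w=s_0\cdots s_\ell$, put $y_0=g_w(z)$, so that $y_{\ell+1}=z$. All the $x_j$ are $S$-integral. Lemma 7 applies at each $v\in S$, and it gives
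$$h(x_j)\le q^{-j}h(x_0)+O(1).$$
So there is a constant $B$, independent of $w$, such that $h(y_{j+1})\le B$ whenever $q^j\ge h(x_0)$ and $j<\ell$. Let $\mathcal V$ be the finite family consisting of $\mathcal V_0$ and the $K$-points of height at most $B$.

For a closed set $Y$, a *$Y$-pair* is a pair $(u,V)$ in which $u$ is a nonempty reduced word, $V$ is a closed set over $K$, and $g_u(V)\subseteq Y$.

**Lemma 13.** *For every closed set $Y$ over $K$, there are $J\in\mathbb N$ and a finite list of $Y$-pairs $(u,V)$ with $V\in\mathcal V$, such that $\mathsf T$ proves the following statement:*

> $(*)$ *Every reduced word $w$ of length greater than $J$ with $g_w(z)\in Y$ has the form $uw'$, with $g_{w'}(z)\in V$ for some pair $(u,V)$ in the list.*

*Proof.* Suppose not. By compactness, some model of $\mathsf T$ contains a reduced word $w$ of nonstandard length such that $y_0=g_w(z)\in Y$, and such that $w$ has this form for no standard $Y$-pair with $V\in\mathcal V$. Its letters of standard index form an infinite reduced word. Put $H=h(x_0)$.

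Suppose first that $H$ is bounded by a standard integer. Then $y_0$ is standard, and for some standard $j$ the point $y_{j+1}$ has height at most $B$. The pair $(s_0\cdots s_j,\{y_{j+1}\})$ gives a contradiction.

So $H$ exceeds every standard integer. Let $W$ be the smallest standard $K$-variety containing $y_0$. It has positive dimension. It is geometrically irreducible, because $K$ is algebraically closed in its counterpart in the model.

Every element of $L=K(y_0)=K(W)$ has height $O(H)$. For $v\in S$ and $f\in L^\times$ we may therefore take standard parts and define
$$\log|f|^*_v=\mathrm{st}\bigl(H^{-1}\log|f|_v\bigr).$$
These are non-archimedean absolute values on $L$, trivial on $K$.

Lemma 7 gives (B1), with $\sum_v\sigma_{0,v}=1$. The point $y_0$ avoids every standard proper closed subset of $W$. So each instance of Lemma 12 for $W$ and $S$ applies to it. Dividing by $H$ and letting $\varepsilon\to0$ gives (B2).

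By Lemma 10, the closure $V$ of some $y_{j+1}$ lies in $\mathcal V_0$. For $u=s_0\cdots s_j$ we have $g_u(V)=W\subseteq Y$. This is again a contradiction. ∎

*Proof of Theorem 3.* Search for a finite family $\mathcal W$ of closed sets that includes $Y$, together with the following data for each $W\in\mathcal W$:

- an integer $J$;
- a finite list of $W$-pairs $(u,V)$ with $V\in\mathcal W$;
- a proof of $(*)$ in $\mathsf T$ for this integer and this list.

The inclusions $g_u(V)\subseteq W$ are decidable. By Lemma 13, the search succeeds at the latest with $\mathcal W=\mathcal V\cup\{Y\}$.

Let $\mathcal L(W)$ be the set of reduced words $w$ with $g_w(z)\in W$. Its words of length at most $J$ can be listed, and they form a finite set $\mathcal L_0(W)$. By $(*)$ and the definition of a pair,
$$\mathcal L(W)=\mathcal L_0(W)\ \cup\bigcup_{(u,V)}\{uw':w'\in\mathcal L(V),\ uw'\text{ reduced}\}.$$
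Every $u$ is nonempty, so these equations determine the languages. After recording the first letter of each word, they form a right-linear grammar for $\mathcal L(Y)$. ∎

*Proof of Corollary 4.* Represent the current valuation $g_w(z)$ by the reduced word $w$, stored on a stack. Applying $g_s$ pushes $s$ or pops $\bar s$. By Theorem 3, every guard and every constructible target is a computable regular condition on the stack.

The program is thus a pushdown system with regular tests. At each location, its reachable stacks form a computable regular language [EKS03]. This decides reachability, and Theorem 2 computes the closure of the reachable valuations. ∎

## 7. Discussion

### 7.1. Dependence on Admissibility

**Example 14 (Proper subspaces occur).** Take $m=2$ and $g(x,y)=(P(x)+y,\,x)$, where $P$ preserves a line $U$ through the origin. Then $U\times U$ is invariant. The maps at infinity for $g$ and $g^{-1}$ both equal the rational function induced by $P^+$. If it has no periodic critical point, then each of its orbits meets each critical point at most once, so $g$ is admissible.

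**Example 15 (Some condition is necessary).** Let $f$ be a Hénon automorphism of the plane of the form $(x,y)\mapsto(p(x)+y,\,x)$, and let $a$ be a point with infinite orbit. After permuting coordinates, $f\times f$ is a Hénon automorphism of $\mathbb A^4$. Its map at infinity is $t\mapsto t^q$, which violates (A2). The closure of the orbit of $(a,f^n(a))$ is the graph of $f^n$, whose degree is unbounded as $n$ grows.

We do not know whether orbit closures are computable for all Hénon automorphisms, or for arbitrary groups of polynomial automorphisms. The search in Section 6 also yields no complexity bound.

### 7.2. Related Work on Hénon Maps

For $m=1$, Theorem 1 says that there are no invariant curves, which is due to Bedford and Smillie [BS91]. Lemma 8 adapts to non-invariant subvarieties the Bézout argument behind Sibony's relation between the degrees of a regular automorphism and of its inverse [Sib99]. Lemma 7 is the usual filtration estimate underlying canonical heights for Hénon maps [Sil94].

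The $p$-adic step in Theorem 2 goes back to Bell [Bel06]. Its combination with Schreier's lemma and Karr's algorithm parallels the treatment of matrix groups in [NPSSW22].

### 7.3. Related Work on the Skolem Problem

The non-effective statement of Theorem 3 for one generator is Bell's theorem. See [BGT16] for the wider dynamical Mordell–Lang problem.

The recent algorithms for linear recurrences [Bac26, JH26, Kra26] rest on the fact that powers of algebraic numbers involve only finitely many primes. Hénon orbits have no such multiplicative structure, and we use contraction at infinity in its place.

Lemma 12 is a close relative of the arithmetic Jacobian theorem of [OAI26], as stated in [Bac26]. The idea of obtaining effectivity from nonstandard models and proof search is taken from those papers and from [JH26].
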